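\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Every positive integer is the Heesch number\\ of an almost cubical solid in $\E^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Heesch's problem asks which integers occur as the greatest number of layers of congruent copies that can be placed around a shape. Ba\v si\'c recently showed that in $\E^3$ these integers are unbounded. We show that all positive integers occur, and that they occur arbitrarily close to the cube: for all $d\geqslant3$, $h\geqslant1$ and $\varepsilon>0$, we construct a polyhedral ball that contains $[\varepsilon,1-\varepsilon]^d$, is contained in $[-\varepsilon,1+\varepsilon]^d$, and has Heesch number exactly $h$. We also obtain every positive integer in the plane, for a connected, and even contractible, figure (which, however, is not a topological disc).

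\emph{Mathematics Subject Classification (2020):} 52C22, 52C20, 05B45, 52C17

\emph{Keywords:} Heesch number; Heesch's problem; tessellation; corona; cube
\end{abstract}

\section{Introduction}

A figure that does not tile the plane may still admit a \emph{corona}, that is, a layer of non-overlapping congruent copies that encloses it completely. The corona may admit a corona of its own, and the process can go on for a while. The number of layers in a longest such process is called the \emph{Heesch number} of the figure, after \cite{heesch68}. \emph{Heesch's problem} is stated in two forms. The weaker one asks whether finite Heesch numbers are bounded, and the stronger one (see, e.g., \cite{smkg}) asks which positive integers are Heesch numbers. For topological discs in the plane, both are open: the value $2$ was reached by Fontaine \cite{fontaine}, the value $5$ by Mann \cite{mann}, and the present record is $6$ \cite{basic21}.

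More is known when the setting is changed. There are arbitrarily large finite Heesch numbers in the hyperbolic plane \cite{tarasov}, and also for disconnected figures in the Euclidean plane \cite{bds}. Ba\v si\'c and Slivkov\'a \cite{bs22,bs25} attained the value $d-1$ in $\E^d$ by marking the facets of a cube. For an account of further examples in $\E^3$, see \cite{dz}.

The weaker form of the problem has recently been settled in every dimension $d\geqslant3$. Ba\v si\'c \cite{basic26} constructed, for each $h$, a decorated polycube homeomorphic to a ball whose Heesch number is finite and at least $h$. Unboundedness also follows from the theorem of Demaine and Langerman \cite{dl3} that tiling $\E^3$ by one connected polycube is undecidable; the same authors proved undecidability in the plane for one disconnected polyomino \cite{dl2}. These results do not say which values are attained. Furthermore, the solids from \cite{basic26} consist of thin arms whose length grows with $h$, which leaves open the possibility that a solid has to be long and thin in order to have a large Heesch number.

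In the present article we answer the stronger form of the problem for $d\geqslant3$, and we rule out this possibility. We prove (Theorem \ref{main}) that for every positive integer $h$ there is a polyhedron in $\E^d$, homeomorphic to a ball, whose Heesch number is \emph{exactly} $h$, and which differs from the unit cube only within an arbitrarily small distance of the boundary of the cube. All isometries are allowed. In particular, finite Heesch numbers in $\E^3$ admit no bound in terms of the ratio of the circumradius to the inradius. We then prove (Theorem \ref{plane}) that every positive integer is also the Heesch number of a contractible polygonal figure in the plane. That figure has cut points, so the problem for discs is not resolved here.

The idea in space is as follows. A tessellation by cubes falls apart into vertical columns, which can slide independently. We let them slide by multiples of a very small unit, so that every column carries an integer. Small knobs along the vertical edges impose congruences, and alternatives between two congruences, on the integers of neighbouring columns. We choose these conditions so that an irregularity present on two nearby grid lines reappears, modulo new primes, on the line between them. After $h$ such steps it leads to a contradiction, but $h$ steps need room, and there is enough room only when $h+1$ coronas are present. Making one tile enforce many conditions, each in its own layer, is a technique of Greenfeld and Tao \cite{gt}, and storing data in the residues of a single coordinate is used in \cite{openai,dl3}; we need no results from these works. Our planar figure is derived from the four-point set and the bent path of \cite{basic26}.

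The article is organized as follows. Section \ref{s2} contains the definitions. In Section \ref{s3} we study the system of congruences, and in Section \ref{s4} we build it into the edges of a cube. In Section \ref{s5} we exclude unwanted positions of the copies and prove the main result. Section \ref{s6} deals with the plane.

\section{Preliminaries}\label{s2}

We use the same notions as \cite{basic26}. A \emph{shape} is a compact subset of $\E^d$ equal to the closure of its interior, and it is \emph{polyhedral} if it is a finite union of convex polytopes. Its \emph{copies} are its images under arbitrary isometries. Two sets \emph{overlap} if their interiors intersect, and a \emph{packing} is a family of copies no two of which overlap.

A shape $T$ can be \emph{surrounded $n$ times} if there is a finite packing by its copies, divided into classes $\mathcal C_0=\{T\},\mathcal C_1,\dots,\mathcal C_n$, such that for $1\leqslant i\leqslant n$:
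\begin{itemize}
\item every member of $\mathcal C_i$ meets a member of $\mathcal C_{i-1}$;
\item the union of the members of $\mathcal C_0,\dots,\mathcal C_{i-1}$ lies in the interior of the union of the members of $\mathcal C_0,\dots,\mathcal C_i$.
\end{itemize}
The class $\mathcal C_i$ is the \emph{$i^{\text{th}}$ corona}, and we say that its members have \emph{rank} $i$. The \emph{Heesch number} $H(T)$ is the supremum of all such $n$.

We shall use two simple facts.
\begin{itemize}
\item[(A)] If a member $U$ has rank $i<n$, then every member that meets $U$ has rank at most $i+1$. Indeed, such a member has an open subset that is covered by members of rank at most $i+1$, so it is one of them.
\item[(B)] In a locally finite packing by copies of $T$, join two members if they meet, and fix a member $U$. If all members at graph distance at most $h-1$ from $U$ lie in the interior of the union of the packing, then $H(T)\geqslant h$. Indeed, the members at distance $i$ from $U$ can serve as the $i^{\text{th}}$ corona.
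\end{itemize}

From now on, $h$ is a fixed positive integer.

\section{Congruences on a square grid}\label{s3}

The \emph{cell} $(x,y)$, where $x,y\in\Z$, is the square $[x,x+1]\times[y,y+1]$. Its row is even or odd according to the parity of $y$. A vertex $(i,k)\in\Z^2$ has \emph{parity $j$} if $i\equiv k\equiv j\pmod2$, and it is \emph{mixed} if $i\not\equiv k\pmod 2$. Two of the four cells at a vertex are horizontal, vertical or diagonal neighbours.

Choose distinct odd primes $p_0$, $p_1$, $q_h$, and $q_j^+,q_j^-$ for $0\leqslant j<h$. Put $q_h^+=q_h^-=q_h$. Indices of $p$ are read modulo $2$, and we identify the signs $\pm$ with the numbers $\pm1$. Let
\[
r_j=\operatorname{lcm}(p_j,q_{j+1}^+,q_{j+1}^-)\quad(0\leqslant j<h),\qquad r_h=p_h,\qquad m=p_0p_1q_0^+q_0^-,
\]
and fix an integer $\beta$ such that $\beta\equiv0\pmod{p_0p_1}$ and $\beta\equiv1\pmod{q_0^+q_0^-}$.

An integer-valued function $s$ on a set of cells is \emph{admissible} if the following rules hold for all $j\in\{0,\dots,h\}$ and $\alpha=\pm1$. Each rule concerns two cells, and applies whenever both belong to the set.
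\begin{itemize}
\item[(R1)] If $c,c'$ are diagonal neighbours at a mixed vertex, and $c$ is the one on the right, then $s(c)-s(c')\equiv\beta\pmod m$.
\item[(R2)] At a vertex of parity $j$, the values of $s$ on vertical neighbours are congruent modulo $q_j^\alpha$, and its values on horizontal neighbours are congruent modulo $r_j$.
\item[(R3)] If $c,c'$ are diagonal neighbours at a vertex of parity $j$, and $c$ is the one in the even row, then
\[
s(c)-s(c')\equiv0\pmod{q_j^\alpha}\qquad\text{or}\qquad s(c)-s(c')\equiv\alpha\pmod{r_j}.
\]
\end{itemize}

Consider a vertex $(i,k)$ of parity $j$ at which at least three cells belong to the set. Let $D(i,k)$ be the difference of the values of $s$ on two horizontal neighbours there (right minus left), and let $V(i,k)$ be the difference on two vertical neighbours (even row minus odd row). If (R2) holds, then $D$ modulo $q_j^\alpha$ and $V$ modulo $r_j$ do not depend on the choice of the neighbours, and (R3) at this vertex is equivalent to
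\begin{equation}\label{e1}
D(i,k)\equiv0\pmod{q_j^\alpha}\qquad\text{or}\qquad V(i,k)\equiv\alpha\pmod{r_j}.
\end{equation}

By a \emph{board} we mean a square of $(2h+3)\times(2h+3)$ cells, in any position, without its four corner cells.

\begin{lemma}\label{l31}
There is no admissible function on a board.
\end{lemma}

\begin{proof}
Suppose that $s$ is one. The interior of the square is crossed by $2h+2$ vertical and $2h+2$ horizontal grid lines. We consider all these vertical lines, and four consecutive horizontal ones. The middle two of the latter will be called \emph{inner}. Every vertex on the considered lines has at least three cells in the board, and those on the inner lines have four. Each vertical line contains two vertices that are not mixed, and the mixed vertex between them is on an inner line.

Let $(i,k)$ be such a mixed vertex, and let $s_1,s_2,s_3,s_4$ be the values of $s$ on its lower left, lower right, upper left and upper right cell. By (R1),
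\begin{equation}\label{e2}
s_4-s_1\equiv s_2-s_3\equiv\beta\pmod m.
\end{equation}
At the adjacent considered vertices we may take
\begin{equation}\label{e3}
\begin{aligned}
D(i,k-1)&=s_2-s_1,&\qquad V(i-1,k)&=(-1)^k(s_3-s_1),\\
D(i,k+1)&=s_4-s_3,& V(i+1,k)&=(-1)^k(s_4-s_2).
\end{aligned}
\end{equation}

Call the vertical line $i$ \emph{$j$-active} if $i\equiv j\pmod2$ and, for each $\alpha$, at least one of its two vertices of parity $j$ has $D\not\equiv0\pmod{q_j^\alpha}$. By \eqref{e1}, one of these two vertices then has $V\equiv1$, and the other one has $V\equiv-1\pmod{r_j}$.

Every even line is $0$-active, because \eqref{e2} and \eqref{e3} give $D(i,k-1)+D(i,k+1)\equiv2\pmod{q_0^\alpha}$.

Next, let $j<h$, and let the lines $i-1$ and $i+1$ be $j$-active. We claim that the line $i$ is $(j+1)$-active. Let $k$ be the inner line with $k\equiv j\pmod 2$. Each of $V(i-1,k)$ and $V(i+1,k)$ is $1$ or $-1$ modulo $r_j$. By \eqref{e2} and \eqref{e3}, their sum is divisible by $p_j$, so the two signs are opposite. Hence
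\[
D(i,k+1)-D(i,k-1)=(-1)^k\bigl(V(i+1,k)-V(i-1,k)\bigr)\equiv\pm2\pmod{r_j}.
\]
Since both $q_{j+1}^+$ and $q_{j+1}^-$ divide $r_j$, the claim follows.

There are $h+1$ consecutive even lines, so by induction some line is $h$-active. One of its vertices has $D\not\equiv0\pmod{q_h}$. As $q_h^+=q_h^-$, \eqref{e1} gives both $V\equiv1$ and $V\equiv-1\pmod{p_h}$ at this vertex, a contradiction.
\end{proof}

If the region is narrower by two cells, the obstruction disappears.

\begin{lemma}\label{l32}
There is an admissible function $s$ on the strip of all cells $(x,y)$ with $0\leqslant x\leqslant2h$ such that $s(x,y)\equiv x+y\pmod2$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, we may prescribe $s$ modulo $2$ and modulo each of our odd primes separately. Let $u(t)=(-1)^{\lfloor t/2\rfloor}$, so that $u(t)=u(t-1)$ for odd $t$ and $u(t)=-u(t-1)$ for even $t$. Put
\[
w_0(x,y)=\tfrac12u(x+1)u(y),\qquad w_1(x,y)=\tfrac12u(x)u(y+1).
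\]
These functions make sense modulo any odd prime, and their indices are read modulo $2$. The following properties are immediate, where $\kappa=u(i)u(k)$.
\begin{itemize}
\item At a mixed vertex, each $w_j$ has equal values on diagonal neighbours.
\item At a vertex $(i,k)$ of parity $j$, the function $w_j$ has equal values on horizontal neighbours, and for it $V=\kappa$.
\item At such a vertex, $w_{j+1}$ has equal values on vertical neighbours, and for it $D=(-1)^j\kappa$.
\end{itemize}
For $1\leqslant j\leqslant h$, let $x_j$ denote the integer of the interval $[j+1,\,2h-j+1]$ that is nearest to $x$. Define
\begin{align*}
s(x,y)&\equiv w_j(x,y)&&\pmod{p_j},&&j=0,1,\\
s(x,y)&\equiv x+\alpha w_1(x,y)&&\pmod{q_0^\alpha},\\
s(x,y)&\equiv w_{j+1}(x_j,y)+(-1)^j\alpha\left\lfloor\frac{x_j-j}2\right\rfloor&&\pmod{q_j^\alpha},&&1\leqslant j\leqslant h,
\end{align*}
where for $j=h$ only $\alpha=1$ is used.

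The rule (R1) follows from the first property. The rule (R2) follows from the other two: the added terms do not depend on $y$, the term $\lfloor(x-j)/2\rfloor$ changes only across vertical lines of parity $j$, and replacing $x$ by $x_j$ either preserves the difference between horizontal neighbours or makes it zero.

It remains to check \eqref{e1} at a vertex $(i,k)$ of parity $j$ with $1\leqslant i\leqslant 2h$. Modulo $q_j^\alpha$, we have $D\equiv\pm(\kappa+\alpha)$ if $j+2\leqslant i\leqslant2h-j$, and $D\equiv0$ otherwise. (For $j=0$ the first case always holds, and for $j=h$ it never does.) Thus, if $D\not\equiv0$, then $\kappa=\alpha$, $j<h$, and $x_{j+1}=x$ for $x=i$. Computing $V$ from the two cells with $x=i$, we get $V\equiv\kappa=\alpha$ modulo each of $p_j$, $q_{j+1}^+$ and $q_{j+1}^-$, as required.
\end{proof}

\section{From congruences to a cube}\label{s4}

Let $d\geqslant3$. Let $Q$ be twice the product of all our primes, and let $M=2^{(2h+3)^2}Q$. The first two coordinates of $\E^d$ form the plane of Section \ref{s3}. The \emph{height} $z$ of a point is $M$ times its third coordinate. The last $d-3$ coordinates play a passive role, and unless stated otherwise they range over $[0,1]^{d-3}$.

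Let $G$ be the group of planar motions generated by the quarter-turn about the origin and the translations from $(2\Z)^2$. Every cell is the image of the square $[0,1]^2$ under exactly one element of $G$, and we label its corners by the corresponding corners of that square. All four cells at a vertex of parity $0$ have their corner $(0,0)$ there, and all four cells at a vertex of parity $1$ have their corner $(1,1)$ there. At a mixed vertex, diagonal neighbours have equal labels. In the even row, the label is $(1,0)$ for the left cell and $(0,1)$ for the right cell. (It suffices to check this at the vertices $(1,0)$ and $(0,1)$.)

Let $\Gamma$ consist of the isometries of $\E^d$ that act on the first two coordinates by some $g\in G$, on the height by $z\mapsto\sigma z+s$, and trivially on the other coordinates. Here $\sigma=\pm1$, and $s$ is an integer with $s\equiv x+y\pmod 2$, where $(x,y)$ is the cell $g([0,1]^2)$. We speak of the \emph{cell}, the \emph{sign} $\sigma$ and the \emph{shift} $s$ of such an isometry. Since each element of $G$ either preserves or exchanges the two colours of the chessboard, $\Gamma$ is a group.

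A \emph{test} consists of a corner $v$ of $[0,1]^2$ and two sets $X^+,X^-\subseteq\Z$. We use the following tests.
\begin{itemize}
\item Two \emph{mixed tests}, with $(v,\gamma)=((0,1),\beta)$ and $(v,\gamma)=((1,0),-\beta)$, where
\[
X^+=\{t:t\equiv0\ (\mathrm{mod}\ m)\},\qquad X^-=\{t:t\not\equiv\gamma\ (\mathrm{mod}\ m)\}.
\]
\item For each $j\in\{0,\dots,h\}$ and $\alpha=\pm1$, the \emph{test $(j,\alpha)$}. Its corner is the one of parity $j$, and, with $q=q_j^\alpha$ and $r=r_j$,
\begin{align*}
X^+&=\{t:\ q\mid t,\ \text{ and }\ t\equiv0\ (\mathrm{mod}\ r)\Leftrightarrow t\text{ is even}\},\\
X^-&=\{t:\ q\nmid t,\ \text{ and }\ t\equiv\alpha\ (\mathrm{mod}\ r)\Leftrightarrow t\text{ is odd}\}.
\end{align*}
\end{itemize}
All these sets have period $Q$.

Assign to the tests distinct numbers $f\in(0,\frac12)$. The \emph{sockets} of a test are small axis-parallel boxes, with square horizontal cross-sections, centred over the vertices of the orbit $Gv$ at the heights $\pm(t+f)$, $t\in\Z$. All sockets are translates of one box, which is so small that they are pairwise disjoint and contain no point of integer height. The group $\Gamma$ permutes the sockets of each test.

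Take the infinite prism over $[0,1]^2$ and cut out of it all the sockets that meet it. Then, for each test, add the entire socket over $v$ at the height $t+f$ for every $t\in X^+$, and the one at the height $-(t+f)$ for every $t\in X^-$. Let $C$ be the closure of the resulting set. Its images under $\Gamma$ will be called \emph{columns}; they are periodic in height, with period $Q$. Over its corner labelled $v$, a column with sign $\sigma$ and shift $s$ contains the sockets of the test at the heights
\begin{equation}\label{e4}
t+f\quad(t\in X^\sigma+s)\qquad\text{and}\qquad-(t+f)\quad(t\in X^{-\sigma}-s).
\end{equation}
Columns over different cells overlap if and only if they contain a common socket.

\begin{lemma}\label{l41}
Let one column be given over each cell of some set of cells.
\begin{itemize}
\item[(a)] Columns over diagonal neighbours overlap if their signs are equal.
\item[(b)] Let the column over each cell $(x,y)$ have sign $(-1)^y$ and shift $s(x,y)$. Then no two of the columns overlap if and only if $s$ is admissible. In that case, if all four cells at a vertex belong to the set, then every socket over that vertex belongs to one of the columns.
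\end{itemize}
\end{lemma}

\begin{proof}
Consider a test, and two columns whose corners labelled $v$ coincide. Let $\delta$ be the difference of their shifts; if their signs differ, we subtract the shift of the negative column from that of the positive one. Note that $\delta$ is even for diagonal neighbours, and odd otherwise. By \eqref{e4}, columns of opposite signs share a socket of the test if and only if there is $t\in X^+$ with $t+\delta\in X^-$. Columns of equal signs share one if and only if, for some $t$, the numbers $t$ and $t+\delta$ are both in $X^+$ or both in $X^-$.

For a mixed test, the columns are diagonal neighbours. If their signs are equal, they share a socket, since $X^-$ has density greater than $\frac12$. If their signs differ, they share none precisely when $\delta\equiv\gamma\pmod m$. By the description of the labels above, in the situation of (b) this is the rule (R1).

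For the test $(j,\alpha)$, the residues of $t$ modulo $2$, $q$ and $r$ can be chosen independently, and $q,r\geqslant3$. There are four cases.

\emph{Equal signs, $\delta$ even.} Choose an even $t$ such that neither $t$ nor $t+\delta$ is $0$ modulo $q$ or $\alpha$ modulo $r$. Both are in $X^-$, so a socket is shared. This completes the proof of (a).

\emph{Equal signs, $\delta$ odd.} If $r\mid\delta$, then $t$ and $t+\delta$ are congruent modulo $r$ and have different parities, so no socket is shared. Otherwise, choose an odd $t\equiv\alpha\pmod r$ such that $q$ divides neither $t$ nor $t+\delta$; then both are in $X^-$.

\emph{Opposite signs, $\delta$ odd.} If $q\mid\delta$, no socket is shared. Otherwise, choose an odd multiple $t$ of $q$ that is neither $0$ nor $\alpha-\delta$ modulo $r$; then $t\in X^+$ and $t+\delta\in X^-$.

\emph{Opposite signs, $\delta$ even.} Now $t\in X^+$ and $t+\delta\in X^-$ require that $q\nmid\delta$, and that exactly one of $t\equiv0$ and $t+\delta\equiv\alpha\pmod r$ holds. So no socket is shared if $q\mid\delta$ or $\delta\equiv\alpha\pmod r$. Otherwise, $t=0$ gives a shared socket.

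In the situation of (b), the second and the third case give (R2), and the fourth gives (R3).

Finally, the densities of $X^+$ and $X^-$ are $\frac1m$ and $1-\frac1m$ for a mixed test, and $\frac1{2q}$ and $\frac12-\frac1{2q}$ for the test $(j,\alpha)$. At a vertex with four cells, a mixed test involves one column of each sign, and a test $(j,\alpha)$ involves two of each sign. Hence each of the two series in \eqref{e4} gives disjoint periodic sets of total density $1$, and such sets cover $\Z$.
\end{proof}

Let $P$ be the part of $C$ between the heights $0$ and $M$. For $d=3$, this is the unit cube with finitely many small disjoint boxes cut out of, or placed around, its four vertical edges. For $d>3$, it is the product of such a solid with a cube. In particular, $P$ is homeomorphic to a ball.

\section{Bumps, nicks and the number of coronas}\label{s5}

We still have to exclude the isometries outside $\Gamma$. Bumps and nicks are the usual tool for this. Since an exact count requires control over the outermost corona as well, we give a precise statement.

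A \emph{spike} is a $d$-dimensional simplex with a distinguished vertex, its \emph{apex}; the opposite facet is its \emph{base}. Let $K$ be a polyhedral shape, and let $\Delta_1,\dots,\Delta_k$ be spikes. Place finitely many disjoint copies of these spikes so that each has its base on the boundary of $K$, and lies in an open ball in which $K$ coincides with a half-space. Add those that lie outside $K$ (the \emph{bumps}), remove those that lie inside (the \emph{nicks}), and take the closure. We call the result a \emph{decoration} of $K$, and we say that the copies of $\Delta_i$ have \emph{type} $i$.

\begin{lemma}\label{l51}
Let $K$ be a polyhedral shape in $\E^d$, $d\geqslant2$, and let $k\geqslant 1$. There are spikes $\Delta_1,\dots,\Delta_k$, which may be scaled by any common factor, such that no nontrivial symmetry of a spike fixes its apex, and such that the following holds for every decoration $T$ of $K$. If a finite packing by copies of $T$ covers a neighbourhood of its member $U$, then each nick of $U$ coincides, as a spike, with a bump of the same type of another member.
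\end{lemma}

\begin{proof}
By the \emph{angle} of a polyhedral shape at one of its points we mean the fraction that the shape occupies of a small ball around that point. The shape $K$ has finitely many different angles, all positive.

Fix a base, and put the apex above a relative interior point of the base whose distances from the vertices of the base are pairwise different. Then the $d$ edges at the apex have different lengths, which excludes the symmetries. Let the altitude tend to infinity. The angle at the apex tends to $0$, while the other angles of the spike tend to those of a right prism. Consequently, there is $\omega>0$ such that, for all sufficiently elongated spikes, the angle of a decoration is at least $\omega$ everywhere except at the apices of bumps. Choose $k$ such spikes whose apex angles $\omega_1,\dots,\omega_k$ are distinct and lie in an interval $(\omega_0,2\omega_0)$ with $2\omega_0<\omega$.

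Consider the apex of a nick of type $i$ of $U$. The angles of the other members at this point add up to $\omega_i$. Every angle exceeds $\omega_0$, so there is exactly one such member $U'$, and the point is the apex of a bump of type $i$ of $U'$. The bump and the nick span the same cone, so their edges at the apex lie on the same $d$ rays, and have the same $d$ lengths in some order. If the two spikes were different, the edge of the bump would be the shorter one on some ray. At the end of this edge, the angle of $U'$ is greater than $\frac12$. The angle of $U$ there is at least $\frac12$, since the nick is convex. Thus $U$ and $U'$ would overlap.
\end{proof}

Apply the lemma to $P$, with $k=4$. Place the four spikes as nicks on the faces of $P$ over the four sides of $[0,1]^2$, one on each face, near the height $\frac12$ and away from the sockets. Each side has exactly one endpoint that is not mixed, and we put the four nicks at different distances from these endpoints. If the spikes are small enough, then their images under $\Gamma$ are pairwise disjoint. We treat each image as a nick of the column in which it lies, and as a bump of the column on the other side of its base.

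Let $T$ be the resulting decoration of $P$. It is homeomorphic to a ball, and each of its four faces mentioned above has a nick near each of the heights $\frac12,\frac32,\dots,M-\frac12$.

We can now prove the main result.

\begin{theorem}\label{main}
Let $d\geqslant3$ and $0<\varepsilon<\frac12$. For every positive integer $h$, there exists a polyhedral shape $T$ in $\E^d$, homeomorphic to a ball, such that
\[
[\varepsilon,1-\varepsilon]^d\subseteq T\subseteq[-\varepsilon,1+\varepsilon]^d\qquad\text{and}\qquad H(T)=h.
\]
\end{theorem}

\begin{proof}
Let $T$ be as above. The inclusions hold if the sockets and the spikes are small enough.

We first show that $H(T)\geqslant h$. Take $s$ from Lemma \ref{l32}, and over each cell $(x,y)$ of the strip put the column with sign $(-1)^y$ and shift $s(x,y)$. Since $Q\mid M$, this column is a stack of images of $P$ under elements of $\Gamma$, with the shifts $s(x,y)+M\Z$. Replace them by the corresponding images of $T$. Inside the strip, this only hands each spike over from one copy to its neighbour. If $d>3$, repeat the whole arrangement by all integer translations in the last $d-3$ coordinates.

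By Lemma \ref{l41}(b), we get a packing in which all sockets over the vertical lines $1,\dots,2h$ are filled. Hence each member over a cell with $1\leqslant x\leqslant2h-1$ lies in the interior of the union. The values of $x$ for two members that meet differ by at most $1$. Thus (B), applied to a member with $x=h$, gives $H(T)\geqslant h$.

Now suppose that $T$ is surrounded $h+1$ times. Let a member of rank at most $h$ be the image of $T$ under an element of $\Gamma$. By Lemma \ref{l51}, each of its nicks is a bump of another member. All the spikes of one type form a single orbit of $\Gamma$, and an isometry is determined by the image of one spike. Therefore the other member is also the image of $T$ under an element of $\Gamma$, and it lies over the adjacent cell.

Consider the board centred at the cell $(0,0)$. For each of its cells $c=(x,y)$, we shall choose a member $U_c$ over $c$ that is an image of $T$ under an element of $\Gamma$, and has rank at most $\max(|x|,|y|)$. The heights of such a member fill an interval of length $M$ with integer endpoints. We maintain an interval $I$ with integer endpoints that is contained in all the intervals so far.

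Start with $U_{(0,0)}=T$ and $I=[0,M]$, and treat the cells in the order of increasing $|x|+|y|$. As the corners are missing, a new cell $c$ shares a side with an earlier cell $c'$ both of whose coordinates are at most $h$ in absolute value. The member $U_{c'}$ has rank at most $h$. Let $U_c$ be the member that fills the nick of $U_{c'}$ facing $c$ just above the midpoint of $I$. The interval of $U_c$ contains this midpoint and is at least as long as $I$, so it contains one half of $I$. We replace $I$ by that half. Any two chosen members whose cells share a vertex meet over that vertex, at the integer heights in $I$. Some earlier cell sharing a vertex with $c$ has a smaller value of $\max(|x|,|y|)$, so (A) gives the required bound on the rank of $U_c$.

By the choice of $M$, at the end $I$ has length at least $Q$. Extend each $U_c$ to the corresponding column. No two of these columns share a socket at a height in $I$, and hence, by periodicity, no two of them overlap.

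By Lemma \ref{l41}(a), diagonal neighbours have opposite signs. Each colour class of the board is connected by diagonal steps, so the sign over $(x,y)$ is given by one of the four functions $\pm(-1)^x$, $\pm(-1)^y$. After applying to all the columns a suitable element of $\Gamma$ (which takes the board to a board), we may assume that it is $(-1)^y$. By Lemma \ref{l41}(b), the shifts now form an admissible function on a board. This contradicts Lemma \ref{l31}, and hence $H(T)=h$.
\end{proof}

\section{A connected figure in the plane}\label{s6}

In the plane we use a different source of obstruction. Let $a=2n-1$ and $F=\{0,a,a+2,2a+2\}$. Ba\v si\'c \cite[Lemmas 3.1 and 3.2]{basic26} proved that $\Z$ cannot be partitioned into translates of $F$, but that, for $n\geqslant4$, disjoint translates of $F$ can cover $4n^2-10n-2$ consecutive integers. By compactness, there is a largest integer $\ell$ such that disjoint translates of $F$ can cover $\{-\ell,\dots,\ell\}$, and we have $\ell\geqslant2n^2-5n-2$.

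Take $n=4h(h+1)+3$, so that $\ell>8nh(h+1)$, and put $R=\lfloor\ell/h\rfloor-6n$. Then $R-a\geqslant\ell/h-8n$, and therefore
\begin{equation}\label{e5}
h(R+a+4n)\leqslant\ell<(h+1)(R-a).
\end{equation}

For $(x,y)\in\Z^2$, let $B(x,y)$ be the square with the vertices $(x\pm\frac12,y)$ and $(x,y\pm\frac12)$, and let $W(x,y)=B(x,y)+(\frac12,\frac12)$. These black and white \emph{diamonds} form a tilted chessboard. The diamond $W(x,y)$ shares a side with each of the four diamonds $B(x+i,y+k)$, $i,k\in\{0,1\}$, and meets no other black diamond. The two colours will replace the two levels of the polycube from \cite{basic26}.

Let $S$ be the union of the \emph{black arm} and the \emph{white arm},
\[
\bigcup_{x=0}^{2R-1}B(x,0)\qquad\text{and}\qquad\bigcup_{y=0}^{2R-1}W(a-1,y).
\]
Let $\Lambda$ be the lattice generated by $(1,1)$ and $(-R,R)$, and put $S(t,k)=S+(t-kR,\,t+kR)$. The lattice consists of the integer vectors whose two coordinates are congruent modulo $2R$, so every diamond belongs to exactly one $S(t,k)$.

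The white arm of $S$ meets the black arm of $S+(v_1,v_2)$, where $(v_1,v_2)\in\Lambda$, if and only if
\[
a-2R\leqslant v_1\leqslant a\qquad\text{and}\qquad0\leqslant v_2\leqslant2R.
\]
In that case, their intersection consists of sides of diamonds with the common endpoint $(a-\frac12,v_2)$. The two black arms can meet only if $|v_1|\leqslant2R$ and $|v_2|\leqslant1$, and the two white arms only if $|v_1|\leqslant1$ and $|v_2|\leqslant2R$. We deduce the following.
\begin{itemize}
\item[(a)] If $S(t,k)$ meets $S(t',k')$, then $|t-t'|\leqslant R+a$.
\item[(b)] If $|t-t'|\leqslant R-a$, then $S(t,k)$ and $S(t',k+1)$ share a side of a diamond.
\item[(c)] The figure $K=\bigcup_{t\in F}S(t,0)$ is contractible. Indeed, its arms of the same colour are disjoint. The white arm of $S(t,0)$ meets the black arm of $S(t',0)$ if and only if $0\leqslant t'-t\leqslant a$, that is, if $t'$ is $t$ or the next element of $F$. So the eight arms form a chain in which only consecutive arms meet, and all the arms and all these intersections are contractible.
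\end{itemize}

On each side of each diamond, place two small disjoint triangular spikes from Lemma \ref{l51}, one pointing each way. Do this $\Lambda$-periodically, using a separate type for each orbit of spikes. Let $T'$ be the decoration of $K$ by those spikes whose bases lie on its boundary. It is homeomorphic to $K$. For $\lambda\in\Lambda$, we say that $T'+\lambda$ \emph{occupies} the four sets $S(t,k)$ that make up $K+\lambda$. Two such translates overlap if and only if they occupy a common set.

\begin{theorem}\label{plane}
For every positive integer $h$, there exists a contractible polygonal shape in $\E^2$ whose Heesch number is exactly $h$.
\end{theorem}

\begin{proof}
We show that $H(T')=h$. Take disjoint translates $F+p$ that cover $\{-\ell,\dots,\ell\}$, and consider the figures $T'+(p-kR,\,p+kR)$ for these $p$ and all $k\in\Z$. They form a packing that occupies every $S(t,k)$ with $|t|\leqslant\ell$. Fix the member that occupies $S(0,0)$. The diameter of $F$ is $4n$, so by (a), a member at graph distance $i$ from it occupies only sets with $|t|\leqslant4n+i(R+a+4n)$. If $i\leqslant h-1$, then by (a) and \eqref{e5}, all the sets that meet those are occupied too, so the member lies in the interior of the union. By (B), $H(T')\geqslant h$.

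Suppose that $T'$ is surrounded $h+1$ times. Consider a member of rank at most $h$ that is a $\Lambda$-translate of $T'$. It has a nick on each of its boundary sides. By Lemma \ref{l51}, this nick is filled by another $\Lambda$-translate of $T'$, which occupies the set containing the diamond across that side. From (b) and (A) we now obtain, by induction on $k=0,1,\dots,h+1$, that every $S(t,k)$ with $|t|\leqslant k(R-a)$ is occupied by a member of rank at most $k$ that is a $\Lambda$-translate of $T'$. For $k=h+1$, these members give disjoint translates of $F$ that cover all integers $t$ with $|t|\leqslant(h+1)(R-a)$. By \eqref{e5}, this contradicts the maximality of $\ell$.
\end{proof}

\begin{note}
The black and the white arms of different copies cross at common vertices of diamonds. The cut points of $T'$ are thus essential to the construction, which says nothing about Heesch numbers of topological discs.
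\end{note}

\end{document}
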